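\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\begin{center}
{\Large\bf Bounds on the chiral condensate of the massive Schwinger model for all fermion masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The chiral condensate of the massive Schwinger model, with its free value subtracted, is known analytically only for very light or very heavy fermions. We show that for every mass and vacuum angle it is bounded by an explicit integral, the condensate per colour of the 't Hooft model, and we compute the mass integral of the difference exactly. At $\theta=0$ this integral is $0.00196\,e^2/\pi$, and the bound lies within 2\% of the lattice data. Assuming in addition that the canonical light-front Hamiltonian describes the model at $\theta=0$, we derive an opposite bound, within 7\% of the first at every mass, and a Stieltjes representation of the condensate.
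\end{abstract}

\section{Introduction}

Two-dimensional QED with one fermion of mass $m>0$,
\beq
L=\bar\Psi\bigl(i\gamma^\nu\partial_\nu-e\gamma^\nu A_\nu-m\bigr)\Psi-\tfrac14F_{\nu\lambda}F^{\nu\lambda},
\eeq
shares with QCD the axial anomaly, a vacuum angle $\theta$ and a chiral condensate \cite{Col}. It has been treated by mass perturbation theory \cite{MPT,Adam}, by a generalized Hartree--Fock method \cite{HoRo}, on the light front \cite{LF,HHS}, and on the lattice, most accurately with matrix product states (MPS) \cite{Buy,MPS}.

The condensate is UV divergent, and it is normalized by subtracting its value at $e=0$ \cite{Adam,HoRo}. We write
\beq
\sigma=-\langle\bar\Psi\Psi\rangle_m+\langle\bar\Psi\Psi\rangle^{e=0}_m,\qquad
\mu=\frac{e}{\sqrt\pi},\qquad \alpha=\frac{\mu^2}{m^2}.
\eeq
Adam \cite{Adam} computed $\sigma$ to first order in $m$ and found $0.283\,\mu-0.322\,m$ at $\theta=0$. Since then MPS computations have given precise values at selected masses. We know of no analytic result that controls $\sigma$ between the two perturbative regions. In the 't Hooft model, by contrast, the condensate is known exactly, in the chiral limit from Zhitnitsky \cite{Zhi} and for all masses from Burkardt \cite{Bur}. It has been noticed that the two condensates differ by only 2\% at $m=0$ \cite{HHS}.

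This article turns that observation into bounds that hold at all masses. We derive an upper bound on $\sigma$, eqs.~(\ref{joint}) and (\ref{upper}), and a sum rule for its error, eq.~(\ref{sum}). For these we use three standard properties of the model:
\begin{itemize}
\item[(i)] The vacuum is Poincar\'e invariant, and $H\ge|P|$ on the physical Hilbert space.
\item[(ii)] The model is super-renormalizable. Correlation functions of fermion bilinears at distances of order $1/\Lambda$ tend to those of free massless fermions, with relative corrections that vanish like a power of $1/\Lambda$.
\item[(iii)] Lowest order perturbation theory in $e$ gives the limit $m/e\to\infty$.
\end{itemize}
Section 4 makes one further assumption, which is stated there. It leads to the two-sided bound (\ref{both}) and to the representation (\ref{stj}).

\section{Chiral condensate from above}

In bosonized, Euclidean form the theory is \cite{Col,Adam}
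\beq
L_{\rm b}=\tfrac12N_\mu\bigl[\phi(-\Box+\mu^2)\phi\bigr]-mS,\qquad
S+iS_5=\frac{e^\gamma}{2\pi}\,\mu\,N_\mu e^{i(\sqrt{4\pi}\phi+\theta)} .
\eeq
Here $N_\mu$ is normal ordering, $S=-\bar\Psi\Psi$, $S_5$ is the pseudoscalar density, and $\mu\phi$ is the electric field. With $\sigma_5=\langle S_5\rangle$, the field equation gives $\mu^2\langle\phi\rangle=-\sqrt{4\pi}\,m\sigma_5$.

We first express $\sigma$ through the connected propagator of $\phi$, $G(q)=\int d\rho(s)/(q^2+s)$. Applying the field equation to both of its legs yields
\beq
G(q)=\frac1{q^2+\mu^2}-\frac{4\pi\,[\,m\langle S\rangle-m^2\chi(q)\,]}{(q^2+\mu^2)^2},
\label{sd}
\eeq
where $\chi$ is the connected two-point function of $S_5$. The same identity holds at $e=0$, where
\beq
G_0(q)=\int_0^1\frac{dx}{q^2+\frac{m^2}{x(1-x)}}=\frac1{q^2}-\frac{2m^2}{q^4}\ln\frac{q^2}{m^2}+o(q^{-4}).
\eeq
By (ii), $\chi-\chi^{e=0}$ is the Fourier transform of a function that is integrable at short distances, so it vanishes for $q\to\infty$. Comparing the two identities we find
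\beq
I(q):=q^2-q^4G(q)=\mu^2+2m^2\ln\frac{q^2}{m^2}+4\pi m\sigma+o(1).
\label{ope}
\eeq
A lower bound on $G$ therefore gives an upper bound on $\sigma$.

To bound $G$ we use a fast fermion pair as a trial state. We quantize at equal time in the Coulomb gauge, so that $H=H_0+U$ with $U=\frac{\mu^2}2\int dz\,\phi^2$ and $\partial_z\phi=\sqrt\pi\,\Psi^\dagger\Psi$. Let $b,d$ be the mode operators of the free Hamiltonian $H_0$ of mass $m$. Take a smooth function $f$ of compact support in $(0,1)$ and a smooth real wave packet $h$, concentrated near 1, with $\int h^2=1$. Define
\begin{align}
O&=\frac1\Lambda\int dk\,dl\,F\Bigl(\frac k\Lambda,\frac l\Lambda\Bigr)b_k^\dagger d_l^\dagger,
\qquad F(k,l)=\frac{h(k+l)}{\sqrt{k+l}}\,f\Bigl(\frac k{k+l}\Bigr),\nonumber\\
X&=\frac1{\sqrt\Lambda}\int dp\;h(p/\Lambda)\sqrt{2p}\;\tilde\phi(p)^\dagger ,\qquad A=2\Lambda(H-P)\ge0 .
\end{align}
Both $O$ and $X$ are fermion bilinears localized within a distance of order $1/\Lambda$. We choose the phase of $X$ so that, in the free massless theory, it creates the pair with $f=1$. Positivity of $q^2+A$ gives
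\beq
\langle X^\dagger(q^2+A)^{-1}X\rangle\ge\frac2{q^2}\,{\rm Re}\langle X^\dagger O\rangle-\frac1{q^4}\langle O^\dagger(q^2+A)O\rangle .
\label{var}
\eeq
Now let $\Lambda\to\infty$ and then $h^2\to\delta(p-1)$. By the spectral representation the left side tends to $G(q)$. By (ii), $\langle X^\dagger O\rangle\to\int f$ and $\langle O^\dagger O\rangle\to\int|f|^2$.

For the remaining term we use a double commutator, as in Feynman's estimate of excitation energies \cite{Fey}:
\beq
\langle O^\dagger AO\rangle\le\langle O^\dagger AO\rangle+\langle OAO^\dagger\rangle=\langle[O^\dagger,[A,O]]\rangle .
\eeq
The commutator $2\Lambda[H_0-P,O]$ is again a pair operator, and its kernel tends to $m^2(1/k+1/l)F$. It contributes $m^2\int|f|^2/x(1-x)$. With the bilinear $O_z=[\phi(z),O]$, the interaction contributes
\beq
\Lambda\mu^2\int dz\,\Bigl\langle\{O_z^\dagger,O_z\}+\{\phi(z),[O^\dagger,O_z]\}\Bigr\rangle .
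\label{dc}
\eeq
Let $\phi_\Lambda$ be a smooth average of $\phi$ over the distance $1/\Lambda$, and split
\[
\phi(z)=\langle\phi\rangle+(\phi_\Lambda-\langle\phi\rangle)+(\phi(z)-\phi_\Lambda).
\]
The first two pieces multiply the bilinear $Y=\Lambda\int dz\,[O^\dagger,O_z]$. The operator $\int dz\,O_z$ is $O$ with its kernel multiplied by $\sqrt\pi$ times the separation of the pair. Hence $\langle Y\rangle\to\pm\sqrt\pi\,{\rm Im}\int\bar ff'$, and the first piece contributes $\kappa\,{\rm Im}\int\bar ff'$ with $\kappa=\pm4\pi m\sigma_5$. The sign will not matter.

The free massless vacuum is an eigenvector of $Y$, so by (ii) the variance of $Y$ vanishes like a power of $1/\Lambda$. The variance of $\phi_\Lambda$ grows only like $\ln\Lambda$, and the second piece drops out by the Schwarz inequality.

The third piece is a localized bilinear by Gauss's law, so the rest of (\ref{dc}) tends to its value in the free massless vacuum. That value is the first order shift of the pair energy by $2\Lambda U$. It equals $\mu^2V(f)$, where $V(f)$ is the expectation value in the pair state of
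\beq
V=\int_0^\infty\frac{dp}{p^2}J_p^\dagger J_p,\qquad
J_p=\int_0^\infty\! dk\,(b_k^\dagger b_{k+p}-d_k^\dagger d_{k+p})+\int_0^p\!dk\,d_{p-k}b_k ,
\label{V}
\eeq
and $J_p/\sqrt p$ annihilates a right-moving quantum of $\phi$. At total momentum 1, $J_p$ turns the pair into one with wave function $f(k+p)-f(k)$, or into the vacuum with amplitude $\int f$. Thus
\beq
V(f)=\Bigl|\int_0^1f\,\Bigr|^2+\int_0^1dk\,\cV_k(f),\qquad
\cV_k(f)=\int_0^kdk'\,\frac{|f(k)-f(k')|^2}{(k-k')^2},
\label{Vf}
\eeq
and (\ref{var}) becomes
\beq
I(q)\le\int_0^1dx\Bigl[q^2|1-f|^2+\frac{m^2|f|^2}{x(1-x)}+\kappa\,{\rm Im}\,\bar ff'\Bigr]+\mu^2V(f).
\label{two}
\eeq
The right side contains the two-particle light-front Hamiltonian \cite{LF} in a background field \cite{BuHa}. No Fock space truncation has been made, however: (\ref{two}) is an inequality in the full theory.

Choose a smooth $\eta(k)$ that vanishes near $k=0$ and equals 1 for large $k$. Put $f=\eta(q^2x)$ for $x<\frac12$ and $f=\bar\eta(q^2(1-x))$ for $x>\frac12$. For $q\to\infty$ the two end points decouple and contribute equally, and $\int f\to1$. With (\ref{ope}) we get $2\pi m\sigma\le\cJ(\eta)$, where
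\beq
\cJ(\eta)=\lim_{L\to\infty}\Bigl\{\int_0^L\!dk\Bigl[|1-\eta|^2+\frac{m^2|\eta|^2}k+\kappa\,{\rm Im}\,\bar\eta\eta'+\mu^2\cV_k(\eta)\Bigr]-m^2\ln\frac L{m^2}\Bigr\}.
\label{J}
\eeq
The last three terms in the square bracket are scale invariant. Expanding $(1-t)^{-2}$ in powers of $t$ gives
\beq
\int_0^1dt\,\frac{|1-t^{i\nu}|^2}{(1-t)^2}=\sum_{n\ge1}\frac{2\nu^2}{n^2+\nu^2}=v(\pi\nu),\qquad v(y):=y\coth y-1 .
\label{v}
\eeq
So these terms define an operator $\hat\omega$ whose eigenvalue on $k^{-i\nu}$ is
\[
\omega(\nu)=m^2-\kappa\nu+\mu^2v(\pi\nu).
\]
If $\omega$ were negative somewhere, a long wave train of large amplitude at small $k$ would make $\cJ$ arbitrarily negative. Since $\sigma$ is finite, $\omega\ge0$. This confines $\kappa$ to an interval. We may take $\kappa$ in its interior, because $\inf\cJ$ is concave in $\kappa$ and the bound then extends to the end points. In the interior $\omega$ has no zeros in a strip around the real axis.

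The functional $\cJ$ is then convex, and its minimum solves $\hat\omega\eta=k(1-\eta)$. We solve this by a Mellin transform, the method used for the end-point equation of the 't Hooft model \cite{BSW,Bur}. With $\ell=\ln(\omega/m^2)$ and $0<{\rm Re}\,s<1$, put
\begin{align}
\ln u(s)&=s\ln m^2+\frac12\int_{-\infty}^\infty d\nu\,\ell(\nu)\bigl[\cot\pi(i\nu-s)-\cot i\pi\nu\bigr],\label{u}\\
1-\eta_*(k)&=\int_{{\rm Re}\,s=1/2}\frac{ds}{2\pi i}\,k^{-s}\,\frac{\pi\,u(s)}{\sin\pi s}.\label{mel}
\end{align}
The poles of the cotangent give $u(1+i\nu)=\omega(\nu)u(i\nu)$, and $\ell(0)=0$ gives $u(0)=1$. Hence $u$ continues to a slightly wider strip, where it grows at most like a power. Shifting the contour past $s=0$ and $s=1$ shows that, for some $\delta>0$, $\eta_*=O(k^\delta)$ at small $k$ and $1-\eta_*=m^2/k+O(k^{-1-\delta})$ at large $k$. The difference equation for $u$ is the Mellin transform of $\hat\omega\eta_*=k(1-\eta_*)$. Cutting off the two power tails changes $\cJ$ arbitrarily little, so $\eta_*$ is admissible.

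Inserting the equation for $\eta_*$ into (\ref{J}), and expanding the integrand of (\ref{mel}) at $s=1$, we find
\[
\cJ(\eta_*)=\lim_{L\to\infty}\Bigl\{{\rm Re}\int_0^Ldk\,(1-\eta_*)-m^2\ln\frac L{m^2}\Bigr\}=m^2\ln m^2-{\rm Re}\,u'(1).
\]
By (\ref{u}) this is
\beq
\min\cJ=\frac{\pi m^2}2\int_0^\infty d\nu\,\frac{\ell(\nu)+\ell(-\nu)}{\sinh^2\pi\nu}.
\label{min}
\eeq
We conclude that, for every $m$ and $\theta$, the two condensates satisfy $4|\sigma_5|y\le m(1+\alpha v(y))$ for all $y>0$, and
\beq
\sigma\le\frac m{4\pi}\int_0^\infty\frac{dy}{\sinh^2y}\,
\ln\Bigl[\bigl(1+\alpha v(y)\bigr)^2-\Bigl(\frac{4\sigma_5y}m\Bigr)^2\Bigr].
\label{joint}
\eeq
In particular,
\beq
\boxed{\;\sigma\le\sigma_+:=\frac m{2\pi}\int_0^\infty\frac{dy}{\sinh^2y}\,
\ln\Bigl[1+\frac{\mu^2}{m^2}(y\coth y-1)\Bigr].\;}
\label{upper}
\eeq
The function $\sigma_+$ is, in a different form, Burkardt's condensate per colour of the 't Hooft model with $g^2C_F=e^2$ \cite{Bur}. The condensate of that model in an electric field is studied in \cite{tHeta}. What is new here is the inequality.

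\section{Chiral condensate integrated over the mass}

Next we determine how much is lost in (\ref{upper}). The vacuum energy density obeys $\partial_m\cE=-\langle S\rangle$ and $\partial_{\mu^2}\cE=\frac12\langle\phi^2\rangle$. Its divergences, proportional to $1$, $m^2$ and $\mu^2$, cancel in
\[
W=-\cE(m,\mu)+\cE(0,\mu)+\cE(m,0)-\cE(0,0).
\]
This combination vanishes at $m=0$ and at $\mu=0$, and
\beq
\partial_mW=\sigma,\qquad
\partial_{\mu^2}W=\frac1{8\pi}\int_0^\infty dq^2\Bigl[\frac1{q^2+\mu^2}-G(q)\Bigr]-\frac12\langle\phi\rangle^2 .
\label{grad}
\eeq
For $\alpha\to0$ and $|\theta|\le\pi$, (iii) lets us replace $G$ by $G_0$ and $\langle\phi\rangle^2$ by $\theta^2/4\pi$. The $q$ integral becomes $-\int_0^1dx\ln[\alpha x(1-x)]=2-\ln\alpha$. Integrating over $\mu^2$,
\beq
\int_0^m\sigma\,dm'=W=\frac{\mu^2}{8\pi}\bigl[3-\ln\alpha-\theta^2+o(1)\bigr].
\eeq
In (\ref{upper}) the mass integration is elementary. Using $\int_0^\infty dy\,v/\sinh^2y=\frac12$ we get
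\[
\int_0^m\sigma_+dm'=\frac{\mu^2}{8\pi}\Bigl[1-\ln\alpha-2\int_0^\infty dy\,\frac{v\ln v}{\sinh^2y}+o(1)\Bigr].
\]
The difference gives the sum rule
\beq
\boxed{\;\int_0^\infty(\sigma_+-\sigma)\,dm=\Bigl(c+\frac{\theta^2}{8\pi}\Bigr)\mu^2 ,\;}
\label{sum}
\eeq
\[
c=-\frac1{4\pi}\Bigl[1+\int_0^\infty dy\,\frac{v\ln v}{\sinh^2y}\Bigr]=0.00196 .
\]
The integrand in (\ref{sum}) is nonnegative. At $\theta=0$, therefore, the integrals of $\sigma$ and $\sigma_+$ over any range of masses differ by at most $c\mu^2$. For the range $0<m<\mu$ this is less than 2\%. In particular, the vacuum energy $W$ is fixed at all masses to within $c\mu^2$.

A pointwise lower bound at $\theta=0$ follows as well. Insert $f=q^2f_0$ into (\ref{two}), with $f_0=[q^2+m^2/x(1-x)]^{-1}$. This gives $G\ge G_0-\mu^2V(f_0)$. To evaluate $V(f_0)$, put $q^2=2m^2(\cosh a-1)$ and $e^\xi=x/(1-x)$. The double integral in (\ref{Vf}) keeps its form in the variable $e^\xi$, so it has the eigenvalues (\ref{v}). The Fourier transform of $f_0=[2m^2(\cosh a+\cosh\xi)]^{-1}$ is $\pi\sin a\nu/(m^2\sinh a\sinh\pi\nu)$. Hence
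\[
V(f_0)=\frac1{q^4}\Bigl(1-\frac a{\sinh a}\Bigr)^2+\frac1{4m^4\sinh^2a}\Bigl(1-\frac{a^2}{\sinh^2a}\Bigr).
\]
Partial integrations reduce the $q$ integrals of both terms to $\int_0^\infty da\,a^2/\sinh a=\frac72\zeta(3)$, with the result
\beq
c_1:=m^2\int_0^\infty dq^2\,V(f_0)=\frac{7\zeta(3)-6}{16}+\frac{7\zeta(3)-6}8=0.4527 .
\label{c1}
\eeq
So $8\pi\,\partial_{\mu^2}W\le2-\ln\alpha+c_1\alpha$. Dimensional analysis gives $m\sigma=2W-2\mu^2\partial_{\mu^2}W$, and with (\ref{sum}) we obtain
\beq
\sigma\ge\frac2m\int_0^m\sigma_+dm'-\frac{\mu^2}{4\pi m}\bigl(2+8\pi c-\ln\alpha+c_1\alpha\bigr).
\label{low}
\eeq
This bound is useful for heavy fermions. At $m=e$, eqs.~(\ref{upper}) and (\ref{low}) give $0.0232<\sigma/e<0.0240$.

\section{Chiral condensate on the light front}

For a lower bound that stays close to $\sigma_+$ at small masses we need one more input. {\em In this section we assume that, at $\theta=0$, the propagator is given by the canonical light-front Hamiltonian} of \cite{LF}:
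\beq
G(q)=\langle1|(q^2+m^2T+\mu^2V)^{-1}|1\rangle,\qquad T=\int_0^\infty\frac{dk}k\,(b_k^\dagger b_k+d_k^\dagger d_k).
\label{lf}
\eeq
The operator is defined by its quadratic form on the whole neutral Fock space of total momentum 1, with $V$ as in (\ref{V}). The state $|1\rangle$ is the pair with $f=1$. Then
\beq
I(q)=\min_\Phi\Bigl[q^2\,\bigl\|\Phi-|1\rangle\bigr\|^2+\langle\Phi|m^2T+\mu^2V|\Phi\rangle\Bigr],
\label{full}
\eeq
and we must limit what the higher Fock components can gain. The Pauli principle does this.

Let $f$ and $\Phi_4(k_1,k_2;l_1,l_2)$ be the two- and four-particle components of the minimizer, the latter with squared norm $\frac14\int|\Phi_4|^2$. With a suitable sign convention for $\Phi_4$, the two-particle component of $J_{k-k'}\Phi$ at fermion momentum $k'$ is $\Delta_k(k')+r_k(k')$, where
\[
\Delta_k(k')=f(k)-f(k'),\qquad r_k(k')=\int_0^{k-k'}\!dk_1\,\Phi_4(k_1,k';l_1,1-k),
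\]
and $l_1=k-k'-k_1$. Antisymmetry in $k_1$ and $k'$ implies
\beq
\int_0^kdk'\,r_k(k')=0 .
\eeq
In the norm $\|r\|_k^2=\int_0^kdk'|r|^2/(k-k')^2$, this says that $r_k$ is orthogonal to the function $(k-k')^2$. The part of $\Delta_k$ along that function cannot be cancelled by $r_k$. Its squared norm is
\beq
\cW_k(f)=\frac3{k^3}\Bigl|kf(k)-\int_0^kf\,\Bigr|^2 .
\eeq

Cancelling the rest of $\Delta_k$ costs kinetic energy. The four-particle configurations that contain an antifermion of momentum $1-k>\frac12$ contribute to $T$ the amount
\[
\int_0^{1/2}\!dk\int dk'dk_1\,|\Phi_4|^2\Bigl(\frac1{k_1}+\frac1{2l_1}\Bigr)\ge\tau\int_0^{1/2}\!dk\,\|r_k\|_k^2 .
\]
Here we used the Schwarz inequality in $k_1$, and $1/\tau=\int_0^1dt\,2t(1-t)/(2-t)=3-4\ln2$. Minimizing over $r_k$ gives
\beq
\mu^2\|\Delta_k+r_k\|_k^2+\tau m^2\|r_k\|_k^2\ge\mu^2\bigl[(1-\epsilon)\cV_k+\epsilon\cW_k\bigr],\qquad
\epsilon=\frac\alpha{\alpha+\tau}.
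\label{pauli}
\eeq
We use this for $k<\frac12$ and its charge conjugate for $k'>\frac12$. These two regions involve disjoint parts of $T$ and of $V$. From (\ref{full}) we also keep the two-particle parts of the norm and of $T$, and the term $\mu^2|\int f|^2$. Everything else is nonnegative and is dropped.

It remains to pass to the half line. Put $L=q^2/2$ and $g(k)=1-f(k/q^2)$ for $k<L$. Each retained term is at most $I(q)=O(\ln L)$, so $\int_0^L|g|^2=O(\ln L)$ and $f\to1$ in $L^2$. Replace $g$ by $\lambda g$, where $\lambda$ falls smoothly from 1 to 0 between $L/2$ and $L$. The differences that enter (\ref{pauli}) become
\[
\lambda(k)\,[g(k)-g(k')]+[\lambda(k)-\lambda(k')]\,g(k').
\]
The first term costs no more than before. The second has $\int_0^\infty dk\,\|\cdot\|_k^2=O(L^{-1}\ln L)$, so it adds $o(1)$, cross term included. The mass term changes by $o(1)$, and $\int|g|^2$ does not increase. The other end point is treated in the same way.

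By (\ref{ope}), $2\pi m\sigma$ is therefore at least the minimum of (\ref{J}) with $\kappa=0$ and with $\cV_k$ replaced by $(1-\epsilon)\cV_k+\epsilon\cW_k$. That minimum is at least the same convex combination of the two separate minima. Formula (\ref{min}) applies to $\cW_k$ too, with the eigenvalue $w=3\nu^2/(1+\nu^2)$ in place of $v$. A partial integration and Binet's formula for the digamma function $\psi$ then give, with $\beta=\sqrt{1+3\alpha}$,
\beq
\sigma_{\rm P}:=\frac m2\int_0^\infty d\nu\,\frac{\ln(1+\alpha w)}{\sinh^2\pi\nu}
=\frac m{2\pi}\Bigl[\beta+1-2\gamma-2\ln\beta-2\psi\Bigl(1+\frac1\beta\Bigr)\Bigr].
\label{P}
\eeq
So $\sigma\ge\sigma_-:=(1-\epsilon)\sigma_++\epsilon\,\sigma_{\rm P}$.

We now show that the relative gap $1-\sigma_-/\sigma_+=\epsilon(1-\sigma_{\rm P}/\sigma_+)$ stays below 0.07. By concavity, $\ln(1+\alpha w)\ge(w/v)\ln(1+\alpha v)$. Both $w/v$ and $\ln(1+\alpha v)/v$ decrease with $\nu$. Chebyshev's integral inequality with the weight $v/\sinh^2\pi\nu$ therefore bounds $\sigma_{\rm P}/\sigma_+$ from below by its value at $\alpha=0$, which is $\pi^2-9$. This suffices for $\alpha\le5$.

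For $\alpha\ge5$ put $z=1/\beta\le\frac14$. From (\ref{v}), $v\le\frac{\pi^2}9(1+0.343\,\nu^2)\,w$. Hence $\sigma_+$ exceeds (\ref{P}), taken at $\pi\beta/3$, by at most $0.0572\,m/2\pi$. Using $\psi'(1+z)\le\pi^2/6$ we get
\[
\frac{2\pi}{m\beta}(\sigma_+-\sigma_{\rm P})\le0.048,\qquad
\frac{2\pi}{m\beta}\,\sigma_{\rm P}\ge1+z+2z\ln z-\frac{\pi^2}3z^2\ge0.73-1.54\,z ,
\]
where the last step follows from convexity and the tangent at $z=\frac15$. Also $\epsilon\le(1-z^2)/(1+12z^2)$. The gap is thus at most $0.048(1-z^2)/[(1+12z^2)(0.778-1.54z)]$, which is below 0.07 for $z\le\frac14$. Altogether, at $\theta=0$ and for all masses,
\beq
\boxed{\;0.93\,\sigma_+<\sigma_-\le\sigma\le\sigma_+\;.}
\label{both}
\eeq

Eq.~(\ref{lf}) also fixes the analytic structure of $\sigma$. With $R=(q^2+m^2T)^{-1}$ and $B=m^2R^{1/2}VR^{1/2}\ge0$,
\[
I(q)-I(q)\big|_{e=0}=q^4\,\langle1|R^{1/2}\frac{\alpha B}{1+\alpha B}R^{1/2}|1\rangle .
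\]
By the spectral theorem this is a complete Bernstein function of $\alpha$. That is, it has the form $a_0+a_1\alpha+\int_{t>0}\alpha\,d\varrho(t)/(1+t\alpha)$ with $a_0,a_1,\varrho\ge0$. This class is closed under pointwise limits \cite{SSV}, so by (\ref{ope}) it contains $m^2\alpha+4\pi m\sigma$. The bounds (\ref{both}) show that $\sigma=O(\sqrt\alpha)$ for $\alpha\to\infty$ and $4\pi\sigma\sim m\alpha$ for $\alpha\to0$. This fixes $a_0$, $a_1$ and the total weight, and we obtain
\beq
\sigma=\frac{\mu^2}{4\pi m}\int_0^\infty\frac{d\varrho(t)}{1+t\mu^2/m^2},
\label{stj}
\eeq
with a probability measure $\varrho$ that depends on neither $m$ nor $e$. Under the assumption (\ref{lf}), the condensate is thus analytic for ${\rm Re}\,m>0$, its weak coupling series alternates, and the $[n{-}1/n]$ and $[n/n]$ Pad\'e approximants of the integral bound it from below and above.

Table 1 compares the bounds with the continuum extrapolated MPS results of \cite{Buy}. All the data lie between the bounds, at $m/e=2$ within the quoted error, and all are within 2\% of $\sigma_+$.

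\begin{table}[h]
\centering
\begin{tabular}{l|lll}
$m/e$&$\sigma_-/e$&MPS \cite{Buy}&$\sigma_+/e$\\\hline
0&0.1555&0.159928(1)&0.1629\\
0.125&0.0881&0.092019(2)&0.0935\\
0.25&0.0643&0.066647(4)&0.0674\\
0.5&0.0416&0.042349(2)&0.0426\\
0.75&0.03036&0.03062(3)&0.03076\\
1&0.02371&0.023851(8)&0.02391\\
2&0.01243&0.012463(9)&0.01246
\end{tabular}
\caption{The normalized condensate at $\theta=0$. The integral (\ref{upper}) was evaluated with the trapezoidal rule.}
\end{table}

\section{Discussion}

We have replaced the first order formula for the normalized condensate by an explicit bound, valid at all masses and vacuum angles, whose integrated error is known exactly. These results, and the lower bound (\ref{low}), rest only on (i)--(iii).

The lower bound in (\ref{both}) and the representation (\ref{stj}) also need (\ref{lf}), which we have not derived from the equal-time theory. It is the usual starting point of light-front computations, but zero-mode corrections to it have been proposed \cite{PPF}. It is therefore worth testing (\ref{both}) at both ends of the mass range.

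For small masses the bounds read
\beq
\frac{\sqrt3}{2\pi}\mu+\frac m\pi\ln\frac m\mu+O(m)\;\le\;\sigma\;\le\;\frac\mu{\sqrt{12}}+\frac m\pi\ln\frac m\mu+O(m).
\eeq
The exact value $e^\gamma\mu/2\pi$ at $m=0$ satisfies them, since $\sqrt3<e^\gamma<\pi/\sqrt3$. The logarithm is missing from the result of \cite{Adam}. There the short-distance cutoff is measured in units of $1/\mu$ in the interacting term and of $1/m$ in the free term, and a common cutoff adds exactly $(m/\pi)\ln(m/\mu)$. Without this term the first order formula gives $0.119\,e$ at $m/e=0.125$, which violates (\ref{upper}).

For large masses, $G=G_0-\mu^2V(f_0)$ to first order in $\mu^2$. Eqs.~(\ref{grad}) and (\ref{c1}) then give the three-loop result
\beq
\sigma=\frac{\mu^2}{4\pi m}\Bigl[1-\frac{21\zeta(3)-18}{32}\,\frac{\mu^2}{m^2}+\ldots\Bigr].
\eeq
The coefficient is 0.2264. It is computed from the vacuum energy and not from (\ref{ope}), and it lies between the values 0.2150 and 0.2446 that belong to $\sigma_+$ and $\sigma_-$.

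Both bounds should improve when more Fock components are kept. The representation (\ref{stj}) also suggests that the Pad\'e approximants of the weak coupling series converge to the condensate at every $m>0$. By Carleman's criterion this would follow from a bound $C^n(2n)!$ on the coefficients, which we have not established.

\end{document}
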